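# Del Pezzo surfaces with many symmetries: a short proof by counting Milnor numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheltsov and Wilson classified the smooth del Pezzo surfaces that have a finite automorphism group with equivariant α-invariant greater than 1. We give a short proof. All the lower bounds it needs, in every degree, come from one estimate, which follows from the genus formula and an elementary inequality for Milnor numbers.

## 1. Introduction

We work over $\mathbb C$. Let $X$ be a smooth del Pezzo surface of degree $d=K_X^2$, and let $G\subset\operatorname{Aut}(X)$ be a finite group. Write $\operatorname{lct}(D)$ for the log canonical threshold of an effective divisor $D$ on $X$, and put
$$
\operatorname{lct}(X,G)=\inf\big\{\,m\cdot\operatorname{lct}(D)\ :\ m\ge1,\ D\in|-mK_X|\text{ is $G$-invariant}\,\big\}.
$$
This number equals Tian's invariant $\alpha_G(X)$ [CS1, Theorem A.3]. We reprove the main theorem of [CW].

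**Theorem A (Cheltsov–Wilson).** *There is a finite group $G\subset\operatorname{Aut}(X)$ with $\operatorname{lct}(X,G)>1$ if and only if either $X\cong\mathbb P^2$, or $X\cong\mathbb P^1\times\mathbb P^1$, or $\operatorname{Aut}(X)$ is finite and $X$ is one of the following:*

1. *a sextic in $\mathbb P(1,1,2,3)$ with $\operatorname{Aut}(X)$ non-abelian;*
2. *a quartic in $\mathbb P(1,1,1,2)$ with $\operatorname{Aut}(X)$ isomorphic to $S_4\times\mathbb Z_2$, $(\mathbb Z_4^2\rtimes S_3)\times\mathbb Z_2$ or $\mathrm{PSL}_2(\mathbb F_7)\times\mathbb Z_2$;*
3. *the Clebsch cubic or the Fermat cubic in $\mathbb P^3$;*
4. *an intersection of two quadrics in $\mathbb P^4$ with $\operatorname{Aut}(X)$ isomorphic to $\mathbb Z_2^4\rtimes S_3$ or $\mathbb Z_2^4\rtimes D_5$;*
5. *the blow-up of $\mathbb P^2$ at four general points.*

The number of each item is the degree of the surface, and $D_5$ is dihedral of order 10. In item 2 we have corrected the misprint $\mathbb P(1,1,1,3)$ in the arXiv version of [CW].

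### Previous work

The only proof of Theorem A that I know is the original one. It uses Nadel vanishing and the connectedness theorem to locate the singular points of an invariant $\mathbb Q$-divisor, and then excludes them degree by degree. In degrees 1 and 2 it uses two rounds of blow-ups and several families of auxiliary curves. Degree 2 also uses a local inequality of Cheltsov and Kosta [CK]. The thresholds of the two cubics and the quintic are quoted from [Ch], the case of $\mathbb P^2$ from [MP, CS2], and a product formula for $\mathbb P^1\times\mathbb P^1$ from [CS1].

More recently, Loginov, Przyjalkowski and Trepalin [LPT] treated all finite groups in degrees $d\ge6$, using coregularity and a theorem of Birkar. They quote Theorem A as a known result.

### What is new

We replace all of these threshold computations by one estimate.

**Theorem B.** *Suppose that*

- *(a) every $G$-invariant reduced curve on $X$ is numerically equivalent to $-nK_X$ for some rational $n\ge2$;*
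- *(b) every $G$-orbit in $X$ has at least $k\ge 1$ points.*

*Then*
$$
\operatorname{lct}(X,G)\ \ge\ \theta:=\min\left\{2,\ \frac{4}{1+\sqrt{(4d+1)/k}}\right\}.
$$
*In particular, $\operatorname{lct}(X,G)>1$ whenever $9k>4d+1$.*

In degrees at most 4, the condition on orbits turns out to be automatic.

**Corollary C.** *Suppose that $d\le4$ and $\operatorname{rk}\operatorname{Pic}(X)^G=1$. Then $\operatorname{lct}(X,G)>1$ if and only if $|-K_X|$ has no $G$-invariant member.*

In [CW] this equivalence is obtained for $G=\operatorname{Aut}(X)$, and in degrees 1 and 2 for groups containing the Bertini or Geiser involution. That paper also computes many exact thresholds. These are not part of Theorem A, and we do not reprove them.

The idea is as follows. By convexity, it suffices to consider *reduced* invariant curves. A small threshold forces a large Milnor number at every point of an orbit. The genus formula bounds the sum of these Milnor numbers.

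The convexity argument is standard. Bounding $\operatorname{lct}(X,G)$ in terms of the shortest orbit and the smallest invariant curve goes back to [Ch, §5], where vanishing theorems are used.

We use no vanishing or connectedness theorem, and no previously computed α-invariant. Besides basic facts about curves and del Pezzo surfaces, we use a local lemma of Varchenko, proved in the Appendix. Like [CW], we also use the classical lists of automorphism groups [DI, §6], which we state where needed.

## 2. Two inequalities for reduced curves

Let $C=\{f=0\}$ be a reduced curve through a point $P$ of a smooth surface $S$. Its Milnor number at $P$ is $\mu_P=\dim\mathbb C\{x,y\}/(f_x,f_y)$. Given weights $a,b$ for the local coordinates $x,y$, let $\operatorname{wt}(f)$ be the least weight of a monomial occurring in $f$.

**Lemma 1 (Varchenko; see [KSC, Theorem 6.40], [Pa]).** *Suppose that $0<\lambda\le1$ and $(S,\lambda C)$ is not log canonical at $P$. Then there are local coordinates $x,y$ at $P$ and positive integer weights $a,b$ with $\lambda\operatorname{wt}(f)>a+b$.*

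**Lemma 2.** *If the log canonical threshold $c$ of $C$ at $P$ is less than $1$, then*
$$
\mu_P\ge(2/c-1)^2.
$$

*Proof.* Let $c<\lambda<1$ and apply Lemma 1. Put $w=\operatorname{wt}(f)$ and $t=w/(a+b)$, so that $t>1/\lambda>1$.

Substitute $x=u^a$ and $y=v^b$. This multiplies the colength of $(f_x,f_y)$ by $ab$, since $\mathbb C\{u,v\}$ is free of rank $ab$ over $\mathbb C\{x,y\}$. It turns $f_x$ and $f_y$ into germs of multiplicity at least $w-a$ and $w-b$. A local intersection number is at least the product of the multiplicities, so
$$
\mu_P\ \ge\ \frac{(w-a)(w-b)}{ab}\ =\ 1+\frac{(a+b)^2}{ab}\,t(t-1)\ \ge\ (2t-1)^2\ >\ (2/\lambda-1)^2.
$$
Now let $\lambda\to c$. ∎

**Lemma 3.** *A connected reduced curve $C$ on a smooth del Pezzo surface $X$ satisfies*
$$
\sum_{P\in C}\mu_P\le C^2+1.
$$

*Proof.* Let $C$ have $r$ irreducible components and normalization $C^\nu$. Let $\delta_P$ be the delta invariant at $P$, and let $r_P$ be the number of branches at $P$. The genus formula gives
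$$
\sum_P2\delta_P=2\chi(\mathcal O_{C^\nu})-2\chi(\mathcal O_C)\le 2r+C^2+K_X\cdot C.
$$
Since $C$ is connected, $\sum_P(r_P-1)\ge r-1$. Milnor's formula $\mu_P=2\delta_P-(r_P-1)$ [Mi, Theorem 10.5] now yields
$$
\sum_P\mu_P\le C^2+1+(r+K_X\cdot C).
$$
Finally, $r\le-K_X\cdot C$ because $-K_X$ is ample. ∎

Both inequalities are equalities for three concurrent lines on a cubic surface. They follow quickly from classical facts, and what I claim as new is their use below. Lemma 2 is analogous to the inequality $e(I)\ge4/\operatorname{lct}(I)^2$ of Corti and de Fernex–Ein–Mustață [dFEM]. Compare also the bound $\mu_P\ge1/c^2$ of [CKM, Corollary 1.6].

## 3. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Let $C\equiv-nK_X$ be a $G$-invariant reduced curve, and put $c=\operatorname{lct}(C)\le 1$. We claim that $nc\ge\theta$.

If $c=1$, this holds because $n\ge2$. If $c<1$, the threshold is attained at a singular point of $C$, and hence at every point of its orbit. The curve $C$ is ample, so it is connected. Lemmas 2 and 3 give
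$$
k\,(2/c-1)^2\ \le\ dn^2+1 .
$$
Since $n\ge2$, it follows that
$$
\frac{2}{nc}\ \le\ \frac1n+\sqrt{\frac{d+n^{-2}}{k}}\ \le\ \frac12\left(1+\sqrt{\frac{4d+1}{k}}\right).
$$
This proves the claim.

Now let $D\in|-mK_X|$ be any $G$-invariant divisor. Grouping its components into orbits, write $D=\sum a_iC_i$, where $a_i>0$ and each $C_i\equiv-n_iK_X$ is reduced and invariant. Then $\sum a_in_i=m$, so
$$
\frac{\theta}{m}D=\sum_i\frac{a_in_i}{m}\cdot\frac{\theta}{n_i}C_i
$$
is a convex combination of the divisors $\frac{\theta}{n_i}C_i$. Each of these is log canonical by the claim. Log discrepancies are affine functions of the boundary, so $(X,\frac\theta mD)$ is log canonical. ∎

The group $G$ acts linearly on $V=H^0(X,\omega_X^{-1})$, which has dimension $d+1$. Invariant members of $|-K_X|$ correspond to one-dimensional subrepresentations of $V$.

*Proof of Corollary C.* An invariant member of $|-K_X|$ has threshold at most 1, which gives one direction.

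Suppose there is no such member. By the rank assumption, every invariant curve satisfies $C\equiv-nK_X$ for some $n>0$. Intersecting with a $(-1)$-curve shows that $n$ is an integer. Numerical and linear equivalence agree on $X$, so $n\ne1$. Thus (a) holds.

If $d=1$, apply Theorem B with $k=1$, since $9>5$.

If $2\le d\le4$, then $|-K_X|$ has no base points. If $G$ fixed a point, the sections vanishing there would form an invariant hyperplane in $V$. By Maschke's theorem this hyperplane would have an invariant complementary line, contrary to assumption. So Theorem B applies with $k=2$, and $18>4d+1$. ∎

## 4. Proof of Theorem A

We use two standard facts.

**(T)** A finite group of automorphisms of an irreducible variety acts faithfully on the tangent space at any fixed point. In particular, a non-cyclic finite subgroup of $\mathrm{PGL}_2$ fixes no point of $\mathbb P^1$.

**(Q)** If $X/\Gamma$ is a weighted projective plane for some subgroup $\Gamma\subset G$, then $\operatorname{rk}\operatorname{Pic}(X)^G=1$. Indeed, $\operatorname{Pic}(X)^\Gamma\otimes\mathbb Q\cong\operatorname{Cl}(X/\Gamma)\otimes\mathbb Q$.

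For $d\le5$ the group $\operatorname{Aut}(X)$ is finite. Enlarging $G$ cannot decrease $\operatorname{lct}(X,G)$, so **for $d\le 5$ we take $G=\operatorname{Aut}(X)$**. For $d\le4$, it remains to decide when $|-K_X|$ has no invariant member, and to check the rank condition of Corollary C in those cases.

### Degree 1

The quotient of $X$ by the Bertini involution is $\mathbb P(1,1,2)$, so (Q) applies.

The pencil $|-K_X|$ has a single base point $O$, which $G$ fixes. Since $K_X^2=1$, the members of the pencil are smooth at $O$ and correspond bijectively to their tangent lines in $T_OX$. By (T), $T_OX$ is a faithful two-dimensional representation of $G$. It has an invariant line if and only if $G$ is abelian. This gives item 1.

### Degree 2

The quotient of $X$ by the Geiser involution is $\mathbb P^2$, so (Q) applies. We have $G=H\times\mathbb Z_2$, where $\mathbb Z_2$ is generated by that involution and $H$ acts faithfully on $\mathbb P^2$ as the automorphism group of the branch quartic. By [DI, §6], one of the following holds:

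- $|H|\in\{1,2,3,4,6,8,9,16\}$;
- $|H|=48$ and $H$ has non-trivial centre;
- $H$ is $S_4$, $\mathbb Z_4^2\rtimes S_3$ or $\mathrm{PSL}_2(\mathbb F_7)$.

Since $\dim V=3$, there is no invariant member exactly when $H$ acts irreducibly on $V$. Irreducibility forces $3\mid |H|$ and $|H|>9$. By Schur's lemma it also forces the centre of $H$ to be trivial. Only the last three groups remain.

Conversely, if $V$ is reducible, then $H$ fixes a point of $\mathbb P^2$, so it embeds in $\mathrm{GL}_2$ by (T). This is impossible for the last three groups, since each contains $A_4$. This gives item 2.

### Degree 3

On the Fermat cubic $\sum_{i=0}^3x_i^3=0$, the diagonal group $\mathbb Z_3^3$ has quotient $\mathbb P^2$. Its only invariant planes are the four coordinate planes, and $S_4$ permutes these transitively.

On the Clebsch cubic $\sum_{i=0}^4x_i=\sum_{i=0}^4x_i^3=0$, the group $S_5$ acts irreducibly on linear forms. The quotient is $\mathbb P(2,4,5)$, with the remaining power sums as coordinates.

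By (Q) and Corollary C, both surfaces have $\operatorname{lct}(X,G)>1$.

For any other smooth cubic, $G$ is of one of the three types below [DI, §6]. In each case we show that the faithful four-dimensional representation $V$ has a one-dimensional subrepresentation.

- *$G$ is abelian.* This case is clear.

- *$G$ has order $54$ or $108$ and has a normal non-abelian subgroup $N$ of order $27$.* As a representation of $N$, the space $V$ is a sum of irreducibles of dimensions 3 and 1. The second summand is $G$-invariant because $N$ is normal.

- *$G$ is $S_3$, $S_3\times\mathbb Z_2$ or $S_4$.* These groups have no four-dimensional irreducible representation. If $V$ had no one-dimensional summand, it would be a sum of two irreducibles of dimension 2. An element of order 3 would then act on suitable coordinates $x,y,z,t$ as $\operatorname{diag}(\omega,\omega,\omega^2,\omega^2)$, with $\omega=e^{2\pi i/3}$. The equation of $X$ is an eigenvector of this element. So it has bidegree $(2,1)$ or $(1,2)$ in $(x,y;z,t)$, or it has the form $p(x,y)+q(z,t)$. In the first two cases $X$ is singular along a line. In the last case smoothness forces $p$ and $q$ each to have distinct roots, so $X$ is the Fermat cubic. Both conclusions contradict our assumptions.

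This gives item 3.

### Degree 4

Write $X$ as $\sum_{i=0}^4x_i^2=\sum_{i=0}^4\lambda_ix_i^2=0$, with distinct $\lambda_i$. The sign changes form a group $\Gamma=\mathbb Z_2^4$ with $X/\Gamma=\mathbb P^2$, so (Q) applies.

By [DI, §6], $G=\Gamma\rtimes H$, where $H\subset\mathrm{PGL}_2$ is the stabilizer of the set $\{\lambda_0,\dots,\lambda_4\}$ of singular quadrics in the pencil. Moreover, $H$ is one of $1,\ \mathbb Z_2,\ \mathbb Z_4,\ S_3,\ D_5$.

The only $\Gamma$-invariant hyperplanes are the five coordinate hyperplanes, and $G$ permutes them as $H$ permutes the $\lambda_i$. The first three groups are 2-groups, so they fix one of the five. The last two fix none, by (T). This gives item 4.

### Degree 5

Here $G=S_5$. The ten lines $L_{ij}$ on $X$ are indexed equivariantly by the pairs in $\{1,\dots,5\}$. Two distinct lines meet exactly when their pairs are disjoint. The lines generate $\operatorname{Pic}(X)$ and form one orbit, so $\operatorname{rk}\operatorname{Pic}(X)^G=1$.

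Suppose that $C\in|-K_X|$ is invariant. It has degree 5, so it cannot contain all ten lines, and therefore contains none. Thus it meets $L_{12}$ in a single point, which is fixed by the group $S_3$ permuting $\{3,4,5\}$. This group acts faithfully on $L_{12}$, since it permutes the three points cut out by $L_{34},L_{35},L_{45}$. This contradicts (T).

Hence (a) holds, as in the proof of Corollary C. An orbit of length at most 2 would give a fixed point of $A_5$. This is impossible by (T), since $A_5$ does not embed in $\mathrm{GL}_2$. So Theorem B applies with $k=3$, and $27>21$. This gives item 5.

### The blow-ups of $\mathbb P^2$ at one, two or three points

Here $\operatorname{lct}(X,G)\le1$ for every finite $G$.

- If $d=6$, the sum of the six $(-1)$-curves is an invariant member of $|-K_X|$.
- If $d=7$, the $(-1)$-curves form a chain $E_1,L,E_2$, and $2E_1+3L+2E_2$ is an invariant member of $|-K_X|$.
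- If $X=\mathbb F_1$, let $E$ be the $(-1)$-curve, $F$ a fibre, and $m=|G|$. The invariant divisor $\sum_{g\in G}g(2E+3F)\in|-mK_X|$ contains $E$ with coefficient $2m$.

### The surface $\mathbb P^1\times\mathbb P^1$

Take $G=(A_4\times A_4)\rtimes\mathbb Z_2$, where $\mathbb Z_2$ swaps the factors. Every $A_4$-orbit in $\mathbb P^1$ has at least 4 points, so (b) holds with $k=16$.

An invariant curve has bidegree $(e,e)$ and meets a general fibre in a non-empty finite $A_4$-invariant set. Hence $e\ge4$, which is (a). Since $144>33$, Theorem B gives $\operatorname{lct}(X,G)>1$.

### The plane

Take the Valentiner group $G=A_6\subset\mathrm{PGL}_3$. It is simple and has no non-trivial linear representation of dimension at most 3. By (T) it fixes no point. It acts trivially on every set of at most five elements, so (b) holds with $k=6$.

Condition (a) is the classical fact that an invariant curve has degree $e\ge6$. Here is a proof. The preimage of $G$ in $\mathrm{SL}_3$ acts on the equation of the curve by a character. If $3\nmid e$, twisting $\mathbb C^3$ by a power of this character makes the scalar subgroup act trivially. This gives a faithful three-dimensional representation of $A_6$, which is impossible.

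If $e=3$, each component of the curve is invariant. Being simple and without fixed points, $G$ acts faithfully on the normalization of a component, which has genus 0 or 1. But $A_6$ does not embed in $\mathrm{PGL}_2\cong\mathrm{SO}_3$, and a curve of genus 1 has a solvable automorphism group.

So (a) holds. Since $54>37$, Theorem B gives $\operatorname{lct}(X,G)>1$.

We have now covered every smooth del Pezzo surface, and Theorem A is proved. ∎

## Appendix. Proof of Lemma 1

We use the elementary surface case of inversion of adjunction:

$(*)$ *Let $E$ be a smooth curve through a point $Q$ of a smooth surface, and let $\Delta\ge0$ be an $\mathbb R$-divisor not containing $E$. If $(\Delta\cdot E)_Q\le1$, then $E+\Delta$ is log canonical at $Q$.*

To see this, blow up $Q$, and use tildes for strict transforms. The exceptional curve $F$ gets coefficient $m=\operatorname{mult}_Q\Delta\le1$ in the log pull-back. The hypothesis holds again for $(\tilde E,\ \tilde\Delta+mF)$ at $\tilde E\cap F$, and for $(F,\tilde\Delta)$ at the other points of $F$. By induction, no sequence of blow-ups produces a coefficient greater than 1.

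Now assume the hypotheses of Lemma 1. Since $C$ is reduced and $\lambda\le1$, some exceptional divisor over $P$ has negative log discrepancy. It is the last exceptional curve $E_N$ in a chain of blow-ups with centres
$$
P_1=P,\quad P_2\in E_1,\quad\dots,\quad P_N\in E_{N-1}.
$$
Choose such a chain with $N$ minimal.

Let $j\le N$ be maximal such that the first $j$ blow-ups are toric in some local coordinates $x,y$. Then $E=E_j$ corresponds to coprime positive weights $(a,b)$. Its log discrepancy is $a+b-\lambda w$, where $w=\operatorname{wt}(f)$. If $j=N$, we are done.

Otherwise $Q=P_{j+1}$ is not a torus-fixed point. So it lies on no other exceptional curve, and it is the point where $E$ meets the strict transform of a curve $y^a=\gamma x^b$ with $\gamma\ne0$. If $a=1$ or $b=1$, this curve is smooth, and taking it as a coordinate axis makes the first $j+1$ blow-ups toric. Hence $a,b\ge2$.

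By the minimality of $N$, the coefficient of $E$ in the log pull-back of $\lambda C$ is at most 1. Therefore $E+\lambda\tilde C$ is not log canonical at $Q$, and $(*)$ gives $\lambda(\tilde C\cdot E)_Q>1$. The number $(\tilde C\cdot E)_Q$ is the exponent of $y^a-\gamma x^b$ in the lowest-weight part of $f$, so it is at most $w/(ab)$. Thus $\lambda w>ab\ge a+b$. ∎
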